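# Largest Common Point Sets under Rigid Motions, Similarities, and Affine Maps are Max-SAT-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** No algorithm is known that solves Max-SAT, with $N$ variables and clauses of unrestricted width, in $O((2-\varepsilon)^N)$ time. Given two sets of $n$ points in the plane, the *largest common point set* problem asks for a transformation that maps as many points of the first set as possible onto points of the second. We show that such a Max-SAT algorithm would follow from an $O(n^{3-\varepsilon})$-time algorithm for this problem under rigid motions (rotations and translations). The same holds for an $O(n^{4-\varepsilon})$-time algorithm under similarities, and for an $O(n^{6-\varepsilon})$-time algorithm under affine maps. The bounds hold for integer coordinates of $O(\log n)$ bits, and the classical voting method attains all three exponents.

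## 1. Introduction

In this paper we give tight conditional lower bounds for three versions of the largest common point set (LCP) problem. Given planar sets $A$ and $B$ of at most $n$ points each, the problem is to maximize $|g(A)\cap B|$ over a group of transformations $g$. It is the exact form of the recognition task addressed by the generalized Hough transform [Ba81] and by geometric hashing [LW88]. Its complexity was studied by Irani and Raghavan [IR99] and by Akutsu, Tamaki, and Tokuyama [ATT98].

The fastest known algorithms are based on voting. Every minimal correspondence between points of $A$ and points of $B$ votes for the transformation that it determines. We show that, unless exhaustive search for Max-SAT can be improved by an exponential factor, no algorithm is polynomially faster.

| Transformations | Voting | Lower bound (this paper) |
|---|---|---|
| Rigid motions (without reflection) | $O(n^3\log^2 n)$ | $n^{3-o(1)}$ |
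| Similarities (with or without reflection) | $O(n^4\log n)$ | $n^{4-o(1)}$ |
| Invertible affine maps | $O(n^6\log n)$ | $n^{6-o(1)}$ |

We know of no earlier superquadratic lower bound for any of these problems. Clifford et al. [CCC+06] proved that LCP under translations is 3SUM-hard, but 3SUM now has a truly subquadratic algorithm [AV26]. Fischer [Fi26a] moved many geometric reductions from 3SUM to the detection of arithmetic progressions, and Dutta, Polak, and Schmidt [DPS26] did so for finding collinear points. These reductions give at most quadratic bounds.

The main obstacle to a cubic bound is the following. The natural point sets with about $n^3$ competing motions are dense subsets of a grid. For two such sets, however, a plain translation matches a large fraction of the points and outweighs anything encoded in the other motions. We therefore take $A$ from a generic planar projection of a high-dimensional grid, and $B$ from the *mirror image* of that projection. The mirror preserves all distances, so about $n^3$ motions survive, but each of them can match only points of a single grid line.

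Section 2 states the hardness assumption and converts a formula into a list of tests, each reading a small fraction of the variables. In Section 3 we encode these tests as matchings between lines, or between planes, in a grid of constant dimension. Section 4 uses the mirror construction to obtain the bound for rigid motions, and Section 5 treats similarities and affine maps. Section 6 lists some remaining questions.

## 2. Max-SAT-Hard Problems

All our reductions start from the following problem. Logarithms are to base 2.

**Problem 2.1 (MaxSat).** Given a CNF formula with $N$ variables and $m\le 2^{N/\log^2N}$ clauses of arbitrary width, compute the largest number of clauses that one assignment satisfies.

**Hypothesis 2.2.** There is no $\varepsilon>0$ for which MaxSat can be solved in $O(2^{(1-\varepsilon)N})$ time.

The recent refutations of ETH and SETH concern formulas of bounded width (see [KPS+26]), and to our knowledge they leave Hypothesis 2.2 intact. The hypothesis follows from either of two statements:

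- There is no $\varepsilon>0$ for which satisfiability of polynomial-size CNF formulas can be decided in $O(2^{(1-\varepsilon)N})$ time.
- The saving $\delta_k$ in a $2^{(1-\delta_k)N}$-time algorithm for Max-$k$-SAT cannot be made independent of $k$. (Some $\delta_k>0$ is achievable for every fixed $k$ [Fi26b].)

The "Weak SETH" of [KPS+26] is the analogue of the first statement with no bound on the number of clauses. Our proof needs the mild bound in Problem 2.1.

**Definition 2.3.** A problem on sets of at most $n$ integer points is *Max-SAT-hard with exponent $f$* (*$f$-hard* for short) if for every $\varepsilon>0$ there is a constant $c$ with the following property: an $O(n^{f-\varepsilon})$-time algorithm for the instances with coordinates of absolute value at most $n^c$ refutes Hypothesis 2.2. If the problem does not fix the dimension, then the dimension is also a constant that depends on $\varepsilon$.

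We work on the word RAM, and the reductions are deterministic. Throughout, $N$ is assumed to be sufficiently large.

Suppose that the variables are partitioned into *blocks*. A *parity test* consists of a set $S$ of blocks, a target sign, and, for each $\beta\in S$, a $\pm1$-valued function $\sigma_\beta$ of the variables of $\beta$, computable in $N^{O(1)}$ time. An assignment *passes* the test if $\prod_{\beta\in S}\sigma_\beta$ equals the target.

The next lemma uses the standard polynomial approximation of the OR function [KLS96, BCWZ99]. Chen [Ch18] uses it similarly for inner products.

**Lemma 2.4.** *Let the variables of a MaxSat instance be partitioned into $M=\Theta(N/\log N)$ blocks. In $2^{O(N/\log N)}$ time one can construct a list of $J=2^{O(N/\log N)}$ parity tests, each involving at most $D=o(M)$ blocks, such that the answer to the instance can be read off from the largest number of tests passed by one assignment.*

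*Proof.* Put $\gamma=(\log N)^{-1/4}$, $\kappa=\lceil\gamma^4M\rceil$, $j=\lceil\gamma M\rceil$, and $D=\kappa+j$. Let $T_j$ be the Chebyshev polynomial of degree $j$, and define
$$q(y)=\frac{T_j(1+(\kappa-y)/M)}{T_j(1+\kappa/M)}\;\prod_{i=1}^{\kappa-1}\Bigl(1-\frac yi\Bigr).$$
Then $\deg q\le D$, $q(0)=1$, and $q(1)=\dots=q(\kappa-1)=0$. Recall that $|T_j|\le1$ on $[-1,1]$, and that $T_j(1+\delta)\ge\frac12(1+\sqrt\delta)^j$ for $\delta\ge0$. Hence every integer $y\in[\kappa,M]$ satisfies
$$|q(y)|\le 2\binom M\kappa(1+\gamma^2)^{-j}\le 2^{O(\gamma^4\log(1/\gamma)M)-\gamma^3M}\le\frac1{8m}.$$
The last step uses $\gamma^3M=\Theta(N/\log^{7/4}N)$.

As a function on $\{\pm1\}^M$, write
$$-q\Bigl(\sum_\beta\frac{1-\sigma_\beta}2\Bigr)=\sum_{|S|\le D}w_S\prod_{\beta\in S}\sigma_\beta .$$
The function is bounded by 1 in absolute value, so its Fourier coefficients satisfy $|w_S|\le1$. They can be computed in $2^{O(M)}$ time. Let $W=8m2^M$, and let $\hat w_S$ be an integer nearest to $Ww_S$.

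For a clause $C$ and a block $\beta$, let $\sigma_{C,\beta}$ be $-1$ if $C$ has a true literal in $\beta$, and $+1$ otherwise. For every $C$ and $S$, create $|\hat w_S|$ copies of the test $\prod_{\beta\in S}\sigma_{C,\beta}=\operatorname{sign}\hat w_S$. The total number of tests is $J\le m2^MW$.

If an assignment passes $\nu$ tests, then
$$\frac{2\nu-J}W=\sum_C\sum_S\frac{\hat w_S}W\prod_{\beta\in S}\sigma_{C,\beta}.$$
Replacing $\hat w_S/W$ by $w_S$ changes the right-hand side by at most $1/16$. After this replacement, a falsified clause contributes $-1$, and a satisfied clause contributes at most $1/(8m)$ in absolute value. So the number of satisfied clauses is the integer nearest to $m+(2\nu-J)/W$, which is a nondecreasing function of $\nu$. ∎

## 3. Matching Along Flats

In this section we prove the hardness of three auxiliary problems. Let $U,V\subset\mathbb Q^h$ be finite. A *$d$-matching* is an affine bijection $\theta:F\to F'$ between two $d$-dimensional flats of $\mathbb Q^h$. Its *size* is the number of points $u\in U\cap F$ with $\theta(u)\in V$.

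**Problem 3.1 (LineMatch, PlaneMatch).** Given sets $U,V\subset\mathbb Z^h$ of at most $n$ points each, compute the maximum size of a 1-matching (respectively, a 2-matching).

**Problem 3.2 (ShiftMatch).** Given the same input, compute the maximum size of a 1-matching of the form $\theta(u)=\pm u+w$.

We need the following standard estimate.

**Lemma 3.3.** *Let $r$ be a constant, and let $H\le2^N$. A sphere centered at the origin and a flat of dimension at most 2 have at most $2^{O(N/\log N)}$ common points in $\{0,\dots,H\}^r$.*

*Proof.* Assume that there are three such points $z_0,z_1,z_2$. They are not collinear, so
$$e=z_1-z_0,\qquad e^\perp=\|e\|^2(z_2-z_0)-\langle e,z_2-z_0\rangle e$$
are nonzero orthogonal integer vectors parallel to the flat. A point $z$ of the flat is determined by the integers $X=\|e^\perp\|^2\langle z,e\rangle$ and $Y=\langle z,e^\perp\rangle$.

If $z$ is also on the sphere, then $X^2+EY^2=Z$, where $E=\|e\|^2\|e^\perp\|^2$ and $Z\le2^{O(N)}$ are positive integers independent of $z$. Each solution generates an ideal of norm $Z$ in the ring of integers of $\mathbb Q(\sqrt{-E})$. This ring has at most six units, and the number of its ideals of norm $Z$ is at most the number of divisors of $Z$. That number is $2^{O(N/\log N)}$ [HW79, Theorem 317]. ∎

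**Theorem 3.4.** *ShiftMatch is 3-hard, LineMatch is 4-hard, and PlaneMatch is 6-hard.*

We place the points in parallel layers, and confine each layer to a sphere in the manner of Behrend [Be46]. Dutta et al. [DPS26] use such layers, followed by a generic projection, to exclude unwanted collinear points. Chinese remaindering also appears in the geometric reductions of [Wi18, Ch18]. Here it allows a single point of a flat to reveal any small set of blocks of the assignment that the flat encodes.

*Proof.* Let $(d,f)$ be $(1,3)$, $(1,4)$, or $(2,6)$, respectively. Assume that the problem can be solved in $O(n^{f-\varepsilon})$ time, where $0<\varepsilon\le1$. Given a MaxSat instance, put
$$r=\lceil32f/\varepsilon\rceil,\qquad \ell=\lceil2\log N\rceil,\qquad t=\lceil N/(fr\ell)\rceil,\qquad s=2^{(\ell+1)t}.$$
Thus $s=2^{N/(fr)+o(N)}$. Partition the variables into $M=ft$ blocks of at most $r\ell$ variables each, and apply Lemma 2.4. It suffices to compute the maximum number $\mathrm{OPT}$ of tests passed by one assignment.

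**Encoding an assignment.** We use vectors $a_0,\dots,a_d,b_0,\dots,b_d\in\mathbb Q^r$, and give each of them $t$ blocks. The one exception is ShiftMatch, where we require $b_1=a_1$ and give $b_1$ no blocks. In all three cases exactly $f$ vectors own blocks.

Choose disjoint sets $\mathcal P_0,\dots,\mathcal P_d$, each consisting of $t$ primes in $(2^\ell,2^{\ell+1})$. They exist by the prime number theorem. Let $\mathcal P$ be their union. Index the blocks of $a_i$, and likewise those of $b_i$, by the primes of $\mathcal P_i$.

Call a rational vector *regular* if none of its denominators is divisible by a prime of $\mathcal P$. A regular vector has a residue in $\{0,\dots,p-1\}^r$ modulo each $p\in\mathcal P$. The $\ell$ low-order bits of the $r$ coordinates of this residue give the values of the variables in its block indexed by $p$.

In this way any tuple of regular vectors encodes an assignment. By the Chinese remainder theorem, every assignment is encoded by integer vectors with coordinates in $[0,s)$.

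**Gadgets and labels.** The product in a parity test splits into an *$a$-part*, over the blocks of the vectors $a_i$, and a *$b$-part*, over the blocks of the vectors $b_i$. Exactly two pairs of values of these parts pass the test. We create one *gadget* for each of the two pairs, and say that an assignment *satisfies* the gadget if the parts take these values. The number of satisfied gadgets is then the number of passed tests.

We add $K=2^{\lceil N/\sqrt\ell\rceil}$ *dummy* gadgets, which involve no blocks and are always satisfied. The total number of gadgets is $G=K+2J=2^{o(N)}$. Note that $K$ exceeds any fixed bound of the form $2^{O(N/\log N)}$.

Fix a gadget. Let $P_i$ be the product of those primes of $\mathcal P_i$ that index a block involved in it. Let $P=P_0\cdots P_d$, so that $P\le2^{(\ell+1)D}=2^{o(N)}$. For positive integers $k_1,\dots,k_d$, to be chosen for this gadget, define
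$$\lambda_0=P/P_0,\qquad\lambda_i=k_iP/P_i\quad(1\le i\le d).$$
The *label* of the gadget is the point $c=(\lambda_1/\lambda_0,\dots,\lambda_d/\lambda_0)\in\mathbb Q^d$. In particular, the label of a dummy is $(k_1,\dots,k_d)$.

A prime that divides $P_i$ divides every $\lambda_j$ with $j\ne i$. Hence regular vectors satisfy
$$\sum_{j=0}^d\lambda_ja_j\equiv\lambda_ia_i\pmod p\qquad\text{for every prime }p\mid P_i.\tag{3.1}$$

**Lemma 3.5.** *Let $L=(NG)^8$. In $2^{o(N)}$ time one can choose $k_1,\dots,k_d\in\{1,\dots,L\}$ for all the gadgets so that:*

*(a) no $k_i$ is divisible by a prime of $\mathcal P$;*

*(b) the labels of any $d+1$ gadgets are affinely independent;*

*(c) the labels of any $d+1$ consecutive dummies are affinely independent modulo every $p\in\mathcal P$;*

*(d) an affine bijection of $\mathbb Q^d$, other than the identity, maps at most $d+2$ labels to labels.*

*Proof.* We choose the labels one at a time. At a given step, let $\Psi$ be the set of non-identity affine bijections that map at least $d+1$ old labels to old labels. This set is closed under inversion, and $|\Psi|\le G^6$ by (b). We require the new label to avoid:

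- the affine hull of any $d$ or fewer old labels;
- the fixed points of every map in $\Psi$;
- the images of the old labels under the maps in $\Psi$.

These sets are covered by $O(G^7)$ hyperplanes. Each hyperplane excludes at most a $1/L$ fraction of the tuples $(k_1,\dots,k_d)$.

To maintain (a) and (c), we also avoid at most $d+1$ hyperplanes modulo each $p\in\mathcal P$. Each of them excludes at most a $2/p\le2/N^2$ fraction of the tuples, and $|\mathcal P|\le3N$. Altogether an $o(1)$ fraction is excluded, so exhaustive search finds a valid tuple.

It remains to verify (d). Fix a non-identity affine bijection $\tau$, and count the pairs $(c,\tau(c))$ in which both members are labels already chosen. One step creates at most two such pairs. Once there are at least $d+1$ of them, both $\tau$ and $\tau^{-1}$ lie in $\Psi$, and no later step creates another. ∎

**The point sets.** Let $H=3Ls\,2^{(\ell+1)D}=s\,2^{o(N)}$, so that $H\le2^N$. We enumerate all pairs $\Gamma_a,\Gamma_b$ of symmetric $(d+1)\times(d+1)$ integer matrices with entries in $[0,rs^2]$, and build one instance for each pair.

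Consider a gadget with coefficient vector $\lambda$ and label $c$. Its *layer* in $U$ consists of the points $(c,z/\lambda_0)\in\mathbb Q^{d+r}$, over all $z\in\{0,\dots,H\}^r$ such that:

1. $\|z\|^2=\lambda^{\mathsf T}\Gamma_a\lambda$.
2. The $a$-part has the value required by the gadget when the residue of $a_i$ modulo $p$ is taken to be $\lambda_i^{-1}z$, for all $i$ and all primes $p\mid P_i$.

The inverses exist by (a) and the disjointness of the sets $\mathcal P_i$. The layer of the gadget in $V$ is defined in the same way, using $\Gamma_b$ and the $b$-part. The sets $U$ and $V$ are the unions of their layers.

We claim that the largest size of a matching, over all the instances, is $K+\mathrm{OPT}$.

**From an assignment to a matching.** Encode an optimal assignment by integer vectors with coordinates in $[0,s)$. Let $\Gamma_a$ and $\Gamma_b$ be the Gram matrices of $(a_i)$ and $(b_i)$. Define
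$$F=\Bigl\{\bigl(y,\;a_0+\sum_{i=1}^dy_ia_i\bigr):y\in\mathbb Q^d\Bigr\},\qquad F'=\Bigl\{\bigl(y,\;b_0+\sum_{i=1}^dy_ib_i\bigr):y\in\mathbb Q^d\Bigr\}.\tag{3.2}$$
Let $\theta:F\to F'$ be the map that preserves $y$. In the case of ShiftMatch it is a translation, because $a_1=b_1$.

The point of $F$ above a label $c$ is $(c,z/\lambda_0)$, where $z=\sum_j\lambda_ja_j\in\{0,\dots,H\}^r$. It meets condition 1, and by (3.1) it meets condition 2 whenever the gadget is satisfied. The same is true for $F'$. Therefore $\theta$ has size at least $K+\mathrm{OPT}$.

**From a matching to an assignment.** Let $\theta:F\to F'$ be a matching of size greater than $K$ in any of the instances. Let $\pi$ be the projection onto the first $d$ coordinates.

Suppose that $\pi$ is not injective on $F$. Then $\pi(F)$ lies in a hyperplane of $\mathbb Q^d$, so by (b) the flat $F$ meets at most $d$ layers. By Lemma 3.3 it contains $2^{O(N/\log N)}<K$ points of $U$, a contradiction. The same argument applies to $F'$.

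Hence both flats have the form (3.2) for some rational vectors $a_i,b_i$, and $\theta$ induces an affine bijection on the parameter $y$. This bijection maps more than $K$ labels to labels, so it is the identity by (d). For ShiftMatch this forces the sign in $\theta(u)=\pm u+w$ to be positive, and therefore $a_1=b_1$.

Call a gadget *matched* if $F$ and $F'$ meet its layers in $U$ and $V$, respectively. The size of $\theta$ is the number of matched gadgets. Since this number exceeds $K$, fewer than $2J$ dummies are unmatched. As $K\ge6J$, some $d+1$ consecutive dummies are all matched.

For each of these dummies, $a_0+\sum_ik_ia_i$ is an integer vector. By (c), the determinant of this linear system for $a_0,\dots,a_d$ is not divisible by any prime of $\mathcal P$. Cramer's rule shows that the vectors $a_i$ are regular, and likewise the vectors $b_i$. Thus they encode an assignment.

For any matched gadget, the vector $z$ of the point of $F$ in its layer equals $\sum_j\lambda_ja_j$. By (3.1), the residues used in condition 2 are the true residues of the vectors $a_i$. The same holds for the vectors $b_i$. So the encoded assignment satisfies every matched gadget, and the size of $\theta$ is at most $K+\mathrm{OPT}$. This proves the claim.

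**Running time.** Each set has at most $n=G(H+1)^r=2^{N/f+o(N)}$ points, and is built in $2^{N/f+o(N)}$ time. Multiplying all coordinates by $\prod_{p\in\mathcal P}p$ turns them into integers of size $n^{O(1)}$ and does not change the answer. The dimension $h=d+r$ is a constant.

There are at most $(rs^2+1)^{12}\le2^{8N/r+o(N)}$ instances. We therefore solve MaxSat in time
$$2^{(1-\varepsilon/f+8/r+o(1))N}=O\bigl(2^{(1-\varepsilon/(2f))N}\bigr).\qquad∎$$

Note that the optimum in these instances is at most $G=n^{o(1)}$. Random sampling, which helps when the common subset is large [IR99], gives no polynomial saving on them.

## 4. Rigid Motions

In this section we move from the grid to the plane, which we identify with $\mathbb C$. A *rigid motion* is a map $z\mapsto\zeta z+w$ with $|\zeta|=1$.

**Problem 4.1 (RigidLcp).** Given sets $A,B\subset\mathbb Z^2$ of at most $n$ points each, compute the maximum of $|g(A)\cap B|$ over all rigid motions $g$.

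Let $U,V\subset\mathbb Z^h$ be nonempty, with coordinates bounded by $R\ge1$ in absolute value. Put $C=128R^4$ and
$$x_j=(C+2)^{5^j}\qquad(1\le j\le4h).$$
These numbers are *generic* in the following sense: if an integer polynomial of degree at most 4, with coefficients bounded by $C$, vanishes at $(x_1,\dots,x_{4h})$, then it is the zero polynomial. Indeed, the substitution $x_j=X^{5^j}$ sends its monomials to distinct powers of $X$, and a nonzero integer polynomial with coefficients bounded by $C$ does not vanish at $C+2$.

Every equation to which we apply genericity obeys these bounds, once its real and imaginary parts are separated. Define the linear map
$$\varphi(u)=\sum_{j=1}^hu_j\omega_j,\qquad\omega_j=x_j+\mathrm i\,x_{h+j}.$$
By genericity, $\varphi$ is injective on $U$ and on $V$. For constant $h$, the images have integer coordinates of size $R^{O(1)}$.

**Theorem 4.2.** *RigidLcp is 3-hard.*

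*Proof.* Given a ShiftMatch instance $(U,V)$, we construct in linear time
$$A=\varphi(U),\qquad B=\overline{\varphi(V)}.$$
By Theorem 3.4, it suffices to show that the two instances have the same answer. One point can always be matched in both, so we consider solutions with at least two matched pairs $(u_0,v_0)$ and $(u_1,v_1)$. Write $e_1=u_1-u_0$ and $e_1'=v_1-v_0$. Both vectors are nonzero.

First suppose that the pairs come from a matching $\theta(u)=\pm u+w$. Then $e_1'=\pm e_1$, so $\zeta=\overline{\varphi(e_1')}/\varphi(e_1)$ has modulus 1. For every rational $\rho$, the motion
$$z\mapsto\zeta\,(z-\varphi(u_0))+\overline{\varphi(v_0)}$$
sends $\varphi(u_0+\rho e_1)$ to $\overline{\varphi(v_0+\rho e_1')}$. Hence it realizes every pair matched by $\theta$.

Conversely, suppose that the pairs come from a rigid motion. Let $(u_0+e,\,v_0+e')$ be any pair that the motion matches. The motion preserves complex ratios of differences, so
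$$\varphi(e)\,\overline{\varphi(e_1')}=\varphi(e_1)\,\overline{\varphi(e')}.\tag{4.1}$$
By genericity, this is an identity of polynomials in the $x_j$. The $2h$ linear forms $\omega_j,\overline{\omega_j}$ are linearly independent, so we may compare the coefficients of $\omega_j\overline{\omega_k}$. This gives $e\otimes e_1'=e_1\otimes e'$.

Since $e_1$ and $e_1'$ are nonzero, there is a rational $\rho$ with $e=\rho e_1$ and $e'=\rho e_1'$. Thus all the matched pairs belong to the 1-matching $u_0+\rho e_1\mapsto v_0+\rho e_1'$.

The motion also preserves lengths, so $\varphi(e_1)\overline{\varphi(e_1)}=\varphi(e_1')\overline{\varphi(e_1')}$. The same comparison gives $e_1\otimes e_1=e_1'\otimes e_1'$, that is, $e_1'=\pm e_1$. So the matching has the form required in ShiftMatch. ∎

Akutsu et al. [ATT98] bound the cost of voting in terms of the number of quadruples $(a,a',b,b')\in A^2\times B^2$ with $|a-a'|=|b-b'|\ne0$. Guth and Katz [GK15] proved that $n$ points in the plane determine $O(n^3\log n)$ pairs of segments of equal nonzero length, and this applies to $A\cup B$.

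The quadruples can be listed by sorting the squared distances. Each of them determines one motion, and a motion that matches $k$ points receives exactly $k(k-1)$ votes. Sorting the votes solves RigidLcp in $O(n^3\log^2n)$ time, so the exponent in Theorem 4.2 is tight.

## 5. Similarities and Affine Maps

In this section distances need not be preserved, so we can project the two sets independently.

**Problem 5.1 (SimLcp, AffLcp).** Given sets $A,B\subset\mathbb Z^2$ of at most $n$ points each, compute the maximum of $|g(A)\cap B|$ over all similarities (respectively, all invertible affine maps) $g$.

We keep the notation of Section 4, and set
$$\psi(v)=\sum_{j=1}^hv_j\,(x_{2h+j}+\mathrm i\,x_{3h+j}),\qquad A=\varphi(U),\qquad B=\psi(V).$$

**Theorem 5.2.** *SimLcp is 4-hard, whether or not reflections are allowed.*

*Proof.* We reduce from LineMatch, and again consider solutions with at least two matched pairs. A 1-matching is realized by the similarity
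$$z\mapsto\frac{\psi(e_1')}{\varphi(e_1)}\,(z-\varphi(u_0))+\psi(v_0).$$

Conversely, the pairs matched by a similarity satisfy (4.1) with $\overline\varphi$ replaced by $\psi$, or by $\overline\psi$ if the similarity reverses orientation. In both cases the $2h$ linear forms involved are independent. As before, $e\otimes e_1'=e_1\otimes e'$, and all the pairs belong to one 1-matching. The claim follows from Theorem 3.4. ∎

**Theorem 5.3.** *AffLcp is 6-hard.*

*Proof.* We reduce from PlaneMatch. Viewing complex numbers as planar vectors, let
$$\Delta(u,v)=\det(\varphi(u),\varphi(v))=\sum_{j,k}(u_jv_k-u_kv_j)\,x_jx_{h+k},$$
and define $\Delta'$ in the same way from $\psi$. As a polynomial, $\Delta(u,v)$ is zero exactly when $u$ and $v$ are linearly dependent. By genericity, three points of $U$ are collinear if and only if their images are. The same holds for $V$.

An affine bijection between two lines in the plane extends to a similarity, and a 1-matching extends to a 2-matching. So solutions whose matched points are collinear carry over in both directions, by the proof of Theorem 5.2.

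We may therefore assume that there are three matched pairs $(u_i,v_i)$, $i=0,1,2$, that are non-collinear on both sides. Put $e_i=u_i-u_0$ and $e_i'=v_i-v_0$.

First suppose that the pairs come from a 2-matching. The affine map that sends $\varphi(u_i)$ to $\psi(v_i)$ for $i=0,1,2$ is invertible. By linearity it realizes every pair of the matching.

Conversely, suppose that they come from an affine map, and let $(u_0+e,\,v_0+e')$ be any pair that it matches. Affine maps preserve ratios of signed areas, so
$$\Delta(e,e_2)\,\Delta'(e_1',e_2')=\Delta(e_1,e_2)\,\Delta'(e',e_2').$$
By genericity, this is an identity of polynomials. Hence the rational functions $\Delta(e,e_2)/\Delta(e_1,e_2)$ and $\Delta'(e',e_2')/\Delta'(e_1',e_2')$ are equal. They depend on disjoint sets of variables, so both equal a constant $\rho_1\in\mathbb Q$. In the same way, $\Delta(e_1,e)/\Delta(e_1,e_2)$ and $\Delta'(e_1',e')/\Delta'(e_1',e_2')$ both equal a constant $\rho_2\in\mathbb Q$.

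Let $w=e-\rho_1e_1-\rho_2e_2$. The polynomials $\Delta(w,e_2)$ and $\Delta(e_1,w)$ are both zero. So $w$ is a multiple of each of the independent vectors $e_1,e_2$, and thus $w=0$. Likewise $e'=\rho_1e_1'+\rho_2e_2'$.

All the matched pairs therefore belong to the 2-matching
$$u_0+\rho_1e_1+\rho_2e_2\;\mapsto\;v_0+\rho_1e_1'+\rho_2e_2',$$
and Theorem 3.4 completes the proof. ∎

SimLcp can be solved in $O(n^4\log n)$ time by letting all pairs of segments vote. For AffLcp, take every pair of ordered non-collinear triples, one from each set, and record the map they determine together with the first point of the triple from $A$. If the points matched by a map are not all collinear, they are exactly the distinct points recorded with that map. Collinear solutions are found by SimLcp. Sorting the records gives an $O(n^6\log n)$-time algorithm, so both exponents are tight.

## 6. Conclusions

We have shown that, under Hypothesis 2.2, the exponents of the planar LCP problem under rigid motions, similarities, and affine maps are exactly 3, 4, and 6. The following questions remain open.

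- Does the cubic bound hold for all isometries, including reflections? In our instances a reflection undoes the mirror, so Theorem 4.2 does not cover this version. For the same reason, it does not extend directly to rigid motions in three dimensions.
- Is LCP under affine maps of $\mathbb R^d$ $(2d+2)$-hard for $d\ge3$? Our proof stops at Lemma 3.3, since a two-dimensional sphere can contain polynomially many grid points.
- Can RigidLcp be approximated within a constant factor in $O(n^{3-\varepsilon})$ time?
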